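\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{\underline{d}}
\newcommand{\dmax}{\overline{d}}

\begin{document}
\title{Global existence in quadratic reaction-diffusion systems\\ with immobile species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the reaction-diffusion system
\[
 \partial_t u_i=d_i\Delta u_i+f_i(u_1,\dots,u_m),\qquad x\in\Omega,\ t>0,\quad i=1,\dots,m,
\]
under Neumann conditions in a smoothly bounded domain $\Omega\subset\R^n$, where any of the coefficients $d_i\ge0$ may vanish. The kinetics are assumed to control the total mass and to have per capita loss rates of at most linear growth, as is the case for every mass-conserving network of bimolecular reactions. We prove that in every dimension all nonnegative H\"older continuous initial data give rise to global classical solutions. The argument rests on a one-sided pointwise estimate for the Laplacian of a time integral of the mobile components. It shows that, at each fixed point, the length scale on which the solution is bounded can shrink only a limited number of times. Examples show that the quadratic order is critical here, and that the solutions need not be bounded uniformly in time.
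\end{abstract}

\section{Introduction}

\subsection{Reaction-diffusion model with immobile species}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary, and let $d_1,\dots,d_m\ge0$. We study the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 \partial_t u_i=d_i\Delta u_i+f_i(u), & x\in\Omega,\ t>0,\\[1mm]
 \partial_\nu u_i=0\quad\mbox{if } d_i>0, & x\in\pO,\ t>0,\\[1mm]
 u_i(x,0)=u_{i0}(x), & x\in\Omega,
\end{array}\right.
\end{equation}
for a vector $u=(u_1,\dots,u_m)$ of concentrations. We call the $i$-th species {\it mobile} if $d_i>0$ and {\it immobile} if $d_i=0$. Immobile species represent, for instance, molecules bound to a matrix, fixed enzymes or sedentary populations.

We write $|\xi|:=\sum_i|\xi_i|$ for $\xi\in\R^m$. The map $f:[0,\infty)^m\to\R^m$ is locally Lipschitz continuous, and with some $K>0$ it satisfies, for all $\xi\in[0,\infty)^m$,
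\begin{align}
 \sum_{i=1}^m f_i(\xi)&\le K(1+|\xi|),\label{f1}\\
 f_i(\xi)&\ge -K\xi_i(1+|\xi|),\qquad i=1,\dots,m.\label{f2}
\end{align}
Condition (\ref{f1}) is the usual control of mass. Positive weights in the sum can be removed by rescaling the $u_i$. Condition (\ref{f2}) implies that $f$ is quasi-positive, that is, $f_i(\xi)\ge0$ when $\xi_i=0$. Conversely, every quasi-positive polynomial map of degree at most two satisfies (\ref{f2}). Thus our hypotheses cover all mass-action networks which conserve or dissipate mass and have at most two reactant molecules per reaction. The standard example is $U_1+U_2\rightleftharpoons U_3+U_4$, for which
\begin{equation}\label{four}
 f_1=f_2=-f_3=-f_4=u_3u_4-u_1u_2 .
\end{equation}

\subsection{Previous related works on global solvability}
If no species diffuses, then (\ref{0}) is a family of ODEs, and (\ref{f1}) at once gives global existence.

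If all species diffuse, control of mass alone does not prevent blow-up \cite{PS}; see \cite{Pierre} for a survey. For quadratic kinetics, global classical solvability in every dimension was proved by Kanel' \cite{Kanel} in $\R^n$ under mass conservation, and by Caputo, Goudon and Vasseur \cite{CGV} and Souplet \cite{Souplet} in the presence of an entropy. Fellner, Morgan and Tang \cite{FMT1} obtained it under (\ref{f1}) for all quasi-positive $f$ with $|f(\xi)|\le C(1+|\xi|)^{2+\eps}$, where $\eps>0$ is small. They also showed that solutions are bounded uniformly in time when $\sum_i f_i\le0$ \cite{FMT2}. These results require $\min_i d_i>0$.

For mixtures of mobile and immobile species the theory is much less complete. Weak and renormalized solutions of quadratic systems with degenerate diffusion were constructed in \cite{DFPV}. Classical solutions are known for particular reactions, such as $U_1+U_2\rightleftharpoons U_3$ \cite{DF}, related triangular systems \cite{Das}, and (\ref{four}) with one immobile species \cite{EMT}. Several of these results restrict the dimension or the diffusion coefficients. On the other hand, Marciniak-Czochra, Karch, Suzuki and Zienkiewicz \cite{MKSZ} found that an immobile species can blow up in a two-component system with control of mass whose kinetics are of any order larger than two. Whether general quadratic systems with immobile species are globally solvable appears to have remained open. This is the question settled here.

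\subsection{Main results}
We assume that for some $\alpha\in(0,1)$,
\begin{equation}\label{init}
 u_0=(u_{10},\dots,u_{m0})\in C^\alpha(\bO;\R^m)\quad\mbox{and}\quad u_{i0}\ge0\ \mbox{ for all } i .
\end{equation}
A classical solution on $[0,T)$ is a function $u\in C^0(\bO\times[0,T);\R^m)$ which satisfies (\ref{0}) pointwise, with $u_i\in C^{2,1}(\bO\times(0,T))$ if $d_i>0$ and $\partial_tu_i\in C^0(\bO\times[0,T))$ if $d_i=0$.

\begin{theo}\label{theo1}
Let $n\ge1$ and $d_1,\dots,d_m\ge0$, and let $f$ be locally Lipschitz and satisfy (\ref{f1}) and (\ref{f2}). Then for all data as in (\ref{init}), the problem (\ref{0}) has a unique global nonnegative classical solution. For every $T>0$,
\[
 \sup_{t\in(0,T)}\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C,
\]
where $C$ depends only on $\Omega$, $d_1,\dots,d_m$, $K$, $T$ and an upper bound for $\|u_0\|_{L^\infty(\Omega)}$.
\end{theo}

No entropy, reversibility or triangular structure is needed, and any subset of the species may be immobile. The theorem also has a consequence for systems in which all species diffuse: the solutions stay bounded when some of the diffusion coefficients tend to zero.

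\begin{cor}\label{cor1}
Fix $f$ and $u_0$ as above, and let $u^d$ be the solution for $d=(d_1,\dots,d_m)$. For each $T>0$, the map $d\mapsto u^d$ is continuous from $[0,\infty)^m$ to $C^0(\bO\times[0,T];\R^m)$. In particular, for each $d_*>0$,
\[
 \sup_{d\in[0,d_*]^m}\|u^d\|_{L^\infty(\Omega\times(0,T))}<\infty .
\]
\end{cor}

Two features of the nondegenerate theory are missing from Theorem \ref{theo1}: the margin $\eps$ in the growth condition, and the uniformity in time. Neither can be restored.

\begin{theo}\label{theo2}
{\rm (i)} Let $\eps\in(0,1]$, $\Omega=(0,1)$, $(d_1,d_2)=(1,0)$ and
\[
 f_2=-f_1=\min\{u_1,1\}\,u_2^{1+\eps}.
\]
Then the solution with $u_{10}=1$ and $u_{20}=(1+6x^{\eps/2})^{-1/\eps}$ blows up in finite time.

{\rm (ii)} Let $n\ge1$, $x_0\in\Omega$, $(d_1,d_2,d_3)=(1,0,0)$ and
\[
 f_2=-f_1=u_1u_2-u_2u_3,\qquad f_3=0 .
\]
Then the solution with $u_{10}=u_{20}=1$ and $u_{30}=|x-x_0|^2$ is global, but unbounded in $\Omega\times(0,\infty)$.
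\end{theo}

Both examples conserve mass. Part (i) is a version of the blow-up phenomenon of \cite{MKSZ}, included for completeness. It shows that $1+|\xi|$ in (\ref{f2}) cannot be replaced by $(1+|\xi|)^{1+\eps}$, and that a growth bound on $|f|$ cannot take the place of (\ref{f2}).

\subsection{Approaches used in the paper}
Suppose for this outline that $\sum_if_i=0$, and put $Z=\sum_iu_i$ and $V=\int_0^t\sum_id_iu_i$. The function $V$ is a classical tool in this field \cite{Kanel,Pierre,FMT1}. It solves
\[
 \frac{\sum_iu_i}{\sum_id_iu_i}\,V_t-\Delta V=Z(\cdot,0).
\]
If all $d_i$ are positive, this equation is uniformly parabolic, so that $V$ satisfies an a priori H\"older estimate. That gain of regularity is the decisive step in \cite{FMT1}. With immobile species the coefficient of $V_t$ has no a priori upper bound, and the argument is unavailable.

We use instead a one-sided estimate, analogous to one of Tao \cite[Lemma 2.2]{Tao}. In a chemotaxis-haptotaxis model, he integrated the equation of a diffusing component in time and discarded the terms of favorable sign. This gave a one-sided pointwise bound for a Laplacian, which replaced all regularity estimates for the non-diffusing component. Here we start the integration at an arbitrary time $t_0$, and obtain
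\[
 -\Delta\big(V(\cdot,t)-V(\cdot,t_0)\big)\le Z(\cdot,t_0)-Z(\cdot,t)
\]
(Lemma \ref{lem_one}). This inequality bounds $V$ as well as certain heat potentials of $Z$, and the latter bounds yield a Harnack-type estimate for the mobile species.

Now let $Z(\cdot,t_0)\le R^{-2}$ in a ball of radius $R$ around $x_0$. As long as the increment of $V$ {\it at the single point} $x_0$ is small, the one-sided estimate and the Harnack-type estimate keep it small in the ball of half the radius (Lemma \ref{lem_spread}). Immobile mass can grow only at the expense of mobile mass, and this allows us to conclude that $Z\le(\mu R)^{-2}$ in the ball of radius $\mu R$, with a fixed $\mu>0$ (Lemma \ref{lem_eps}). Since $V(x_0,\cdot)$ is nondecreasing and bounded, a bounded number of such steps covers the whole time interval.

\section{Local existence and a one-sided pointwise estimate for $\Delta V$}
We let $\Delta$ also denote the Neumann Laplacian in $C^0(\bO)$. It generates a strongly continuous semigroup $(e^{t\Delta})_{t\ge0}$ of positive contractions with $e^{t\Delta}1=1$.

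\begin{lem}\label{lem_loc}
Let $f$ be locally Lipschitz and quasi-positive, and assume (\ref{init}). Then there are $\tm\in(0,\infty]$ and a unique nonnegative classical solution of (\ref{0}) on $[0,\tm)$, which is unbounded if $\tm<\infty$. It is locally H\"older continuous in $\bO\times(0,\tm)$, and
\begin{equation}\label{mild}
 u_i(\cdot,t)=e^{td_i\Delta}u_{i0}+\int_0^te^{(t-s)d_i\Delta}f_i(u(\cdot,s))\,ds .
\end{equation}
\end{lem}
\proof
Extend $f$ to $\R^m$ by $f(\xi):=f(\xi^+)$. The contraction principle gives a unique maximal solution of (\ref{mild}) in $C^0([0,\tm);C^0(\bO;\R^m))$, which is unbounded if $\tm<\infty$. On a compact time interval, quasi-positivity provides $L>0$ with $f_i(u)+Lu_i\ge-Lu_i^-$. Writing (\ref{mild}) with the semigroup $e^{-Lt}e^{td_i\Delta}$ and applying Gronwall's lemma to $\|u_i^-\|_{L^\infty(\Omega)}$, we find $u_i\ge0$.

Since $f(u)$ is bounded on compact time intervals, the mobile components are locally H\"older continuous for $t>0$ and satisfy $\|\nabla u_i(\cdot,t)\|_{L^\infty(\Omega)}\le C(1+t^{-1/2})$ on such intervals. This bound is integrable in $t$. Gronwall's lemma, applied to the differences $u_i(x,t)-u_i(y,t)$ of the immobile components, therefore shows that these are of class $C^\alpha$ in $x$. They are also Lipschitz in $t$. Schauder theory now implies that $u$ is classical. Uniqueness holds because every classical solution satisfies (\ref{mild}).
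\qed

Until the end of the proof of Lemma \ref{lem_bound} we assume (\ref{f1}), (\ref{f2}) and (\ref{init}), and we fix a finite $T\le\tm$. We also suppose that $I:=\{i:\ d_i>0\}$ is not empty, and write
\[
 \dmin:=\min_{i\in I}d_i,\qquad \dmax:=\max_{i\in I}d_i .
\]
Unless further arguments are displayed, constants depend only on the quantities listed in Theorem \ref{theo1}.

It is convenient to remove the lower order terms from (\ref{f1}) and (\ref{f2}). With $\kappa:=2Ke^{KT}$ and $d_{m+1}:=0$, put
\[
 v_i:=\kappa e^{-Kt}u_i\quad(1\le i\le m),\qquad v_{m+1}:=\kappa e^{-Kt},
\]
and define
\begin{equation}\label{ZV}
 Z:=\sum_{i=1}^{m+1}v_i=\kappa e^{-Kt}(1+|u|),\qquad
 q:=\sum_{i\notin I}v_i,\qquad
 V(x,t):=\int_0^t\sum_{i\in I}d_iv_i(x,s)\,ds .
\end{equation}
Let $Z_*:=\kappa(1+\sup_\Omega|u_0|)$, so that $Z(\cdot,0)\le Z_*$.

\begin{lem}\label{lem_g}
In $\bO\times(0,T)$, the functions $g_i:=\partial_tv_i-d_i\Delta v_i$, $1\le i\le m+1$, satisfy
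\begin{equation}\label{g}
 \sum_{i=1}^{m+1}g_i\le0\qquad\mbox{and}\qquad -Zv_i\le g_i\le Z^2 .
\end{equation}
Moreover,
\begin{equation}\label{q}
 0\le V_t\le\dmax Z\qquad\mbox{and}\qquad q_t\le \frac{1}{\dmin}\,ZV_t .
\end{equation}
\end{lem}
\proof
We have $g_i=\kappa e^{-Kt}f_i(u)-Kv_i$ for $i\le m$, and $g_{m+1}=-Kv_{m+1}$. Hence (\ref{f1}) gives $\sum_ig_i\le KZ-KZ=0$, and (\ref{f2}) gives $g_i\ge-2K(1+|u|)v_i\ge-Zv_i$. It follows that $g_i\le-\sum_{j\ne i}g_j\le Z^2$, and likewise that
\[
 q_t=\sum_{i\notin I}g_i\le-\sum_{i\in I}g_i\le Z\sum_{i\in I}v_i\le\frac1{\dmin}ZV_t .
\]
The bounds for $V_t$ are immediate from (\ref{ZV}).
\qed

All further information on $V$ will be drawn from the next inequality.

\begin{lem}\label{lem_one}
The function $V(\cdot,t)$ belongs to the domain of $\Delta$, and $t\mapsto\Delta V(\cdot,t)$ is continuous from $[0,T)$ to $C^0(\bO)$. For $0\le t_0\le t<T$,
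\begin{equation}\label{one}
 -\Delta\big(V(\cdot,t)-V(\cdot,t_0)\big)\le Z(\cdot,t_0)-Z(\cdot,t)\qquad\mbox{in }\bO .
\end{equation}
\end{lem}
\proof
The integrated form of the variation-of-constants formula \cite[Proposition 3.1.16]{ABHN} states that $d_i\int_0^tv_i$ lies in the domain of $\Delta$, and that
\begin{equation}\label{int}
 \Delta\Big(d_i\int_0^tv_i(\cdot,s)\,ds\Big)=v_i(\cdot,t)-v_i(\cdot,0)-\int_0^tg_i(\cdot,s)\,ds .
\end{equation}
This is also true when $d_i=0$. We sum over $i$, subtract the same identity at time $t_0$, and use $\sum_ig_i\le0$.
\qed

\begin{cor}\label{cor_sub}
Let $0\le t_0\le t_*\le t<T$ and $W:=V-V(\cdot,t_0)$. Then
\begin{equation}\label{sub}
 W(\cdot,t)\le e^{\dmax(t-t_*)\Delta}W(\cdot,t_*)+\dmax\int_0^{t-t_*}e^{\dmax\sigma\Delta}Z(\cdot,t_0)\,d\sigma .
\end{equation}
In particular,
\begin{equation}\label{V}
 0\le V\le\Lambda:=\dmax\,TZ_*\qquad\mbox{in }\bO\times[0,T).
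\end{equation}
\end{cor}
\proof
By (\ref{q}) and (\ref{one}), $W_t-\dmax\Delta W\le\dmax Z(\cdot,t_0)$ for times in $[t_0,T)$. Since the semigroup is positive, this yields (\ref{sub}). Choosing $t_0=t_*=0$ gives (\ref{V}).
\qed

\section{Local estimates for any $d_1,\dots,d_m\ge0$}
We write
\[
 \Omega_r(x):=\{y\in\bO:\ |y-x|\le r\}\qquad\mbox{and}\qquad \Gamma_b(x,\sigma):=\sigma^{-n/2}e^{-b|x|^2/\sigma},
\]
where $|\cdot|$ is the Euclidean norm on $\R^n$. The kernel $G$ of $e^{t\Delta}$ is symmetric, and there are positive constants $c_*,C_*,a_1,a_2$, depending only on $\Omega$, such that
\begin{equation}\label{gauss}
 c_*t^{-n/2}e^{-a_1|x-y|^2/t}\le G(t,x,y)\le C_*(1+t^{-n/2})e^{-a_2|x-y|^2/t}
\end{equation}
for all $t>0$ and $x,y\in\bO$ (see \cite[Theorem 3.2.9]{Davies} and \cite[Chapter 3]{GS}). With $A:=a_1/\dmin$ and $a:=a_2/\dmax$, it follows that for $i\in I$ and $0<\sigma\le T$,
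\begin{equation}\label{gauss2}
 c\,\Gamma_A(x-y,\sigma)\le G(d_i\sigma,x,y)\le C\,\Gamma_a(x-y,\sigma).
\end{equation}
Consequently,
\begin{equation}\label{tail}
 \int_{\Omega\cap\{|y-x|\ge r\}}G(d_i\sigma,x,y)\,dy\le\frac{C\sigma}{r^2}\qquad\mbox{for all } r>0 .
\end{equation}

\subsection{A bound for heat potentials of $Z$}
The one-sided estimate controls the heat potential of $Z$ backward in time, forward in time, and at a frozen time.

\begin{lem}\label{lem_kato}
For each $b>0$ there is $C(b)>0$ with the following property. If $\lambda\in\{-1,0,1\}$, $\tau\in(0,T]$, and both $t$ and $t+\lambda\tau$ lie in $[0,T)$, then
\begin{equation}\label{kato}
 \int_0^\tau\io\Gamma_b(x-y,\sigma)\,Z(y,t+\lambda\sigma)\,dy\,d\sigma\le C(b)\qquad\mbox{for all }x\in\bO .
\end{equation}
\end{lem}
\proof
Let $D:=\max\{2\dmax,a_1/b\}$. By (\ref{one}) with $t_0=0$ we have $\Delta V\ge Z-Z_*$, and by (\ref{q}) we have $\lambda V_t\ge-\frac D2Z$. Therefore
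\[
 \frac{d}{d\sigma}\,e^{D\sigma\Delta}V(\cdot,t+\lambda\sigma)
 =e^{D\sigma\Delta}(D\Delta V+\lambda V_t)(\cdot,t+\lambda\sigma)
 \ge\frac D2\,e^{D\sigma\Delta}Z(\cdot,t+\lambda\sigma)-DZ_* .
\]
We integrate over $(0,\tau)$ and use (\ref{V}) to get
\[
 \frac D2\int_0^\tau e^{D\sigma\Delta}Z(\cdot,t+\lambda\sigma)\,d\sigma\le\Lambda+DTZ_* .
\]
Since $G(D\sigma,x,y)\ge c_*D^{-n/2}\Gamma_b(x-y,\sigma)$ by (\ref{gauss}), this proves (\ref{kato}).
\qed

\subsection{A Harnack-type estimate for $V$}
By (\ref{g}), each mobile species is absorbed at a rate of at most $Z$. The bound (\ref{kato}) need not be small, but it suffices to keep this absorption from screening off any point. Estimates of this kind are familiar for potentials of parabolic Kato type \cite{Zhang}, and the exponential lower bound used below is in the spirit of \cite{GH}.

\begin{lem}\label{lem_harnack}
For each $\theta\in(0,1)$ there is $C(\theta)>0$ such that
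\begin{equation}\label{harnack}
 R^{-n}\int_{\Omega_R(x)}V_t(y,s)\,dy\le C(\theta)\,V_t(x,s+\theta R^2)
\end{equation}
whenever $x\in\bO$, $R>0$, $s\ge0$ and $s+\theta R^2<T$.
\end{lem}
\proof
It suffices to prove (\ref{harnack}) with $v_i$ in place of $V_t$, for each $i\in I$. Put $t:=s+\theta R^2$. Choose a continuous $\zeta:\bO\to[0,1]$ with $\zeta=1$ in $\Omega_R(x)$ and $\zeta=0$ outside $\Omega_{2R}(x)$, and let $\varphi:=\zeta v_i(\cdot,s)$. We may assume that $\varphi\not\equiv0$. For $\tau\in(s,t]$ define
\[
 h(\cdot,\tau):=e^{d_i(\tau-s)\Delta}\varphi>0,\qquad
 H(\cdot,\tau):=\int_s^\tau e^{d_i(\tau-\tau')\Delta}(Zh)(\cdot,\tau')\,d\tau' ,
\]
as well as $\psi:=H/h$ and $\Phi:=he^{-\psi}$. These functions are of class $C^{2,1}$ for $\tau>s$ and satisfy the Neumann condition. Since $Z$ is bounded on $\bO\times[s,t]$ and
\[
 0\le\psi(\cdot,\tau)\le(\tau-s)\max_{\bO\times[s,t]}Z,
\]
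the function $\Phi$ extends continuously to $\tau=s$, with $\Phi(\cdot,s)=\varphi\le v_i(\cdot,s)$.

Write $\mathcal L:=\partial_\tau-d_i\Delta$. From $\mathcal Lh=0$ and $\mathcal L(h\psi)=Zh$ we obtain $h\mathcal L\psi-2d_i\nabla h\cdot\nabla\psi=Zh$. Hence
\[
 \mathcal L\Phi=e^{-\psi}\big(-h\mathcal L\psi+2d_i\nabla h\cdot\nabla\psi-d_ih|\nabla\psi|^2\big)\le-Z\Phi .
\]
As $\mathcal Lv_i\ge-Zv_i$ by (\ref{g}), the comparison principle yields
\begin{equation}\label{jensen}
 v_i(x,t)\ge h(x,t)\,e^{-H(x,t)/h(x,t)} .
\end{equation}

Because $\varphi$ vanishes outside $\Omega_{2R}(x)$, (\ref{gauss2}) shows that
\begin{equation}\label{hlow}
 h(x,t)\ge c\,e^{-4A/\theta}\,(t-s)^{-n/2}\io\varphi .
\end{equation}
On the other hand,
\[
 H(x,t)=\io\varphi(y')\int_s^t\io G(d_i(t-\tau),x,y)\,Z(y,\tau)\,G(d_i(\tau-s),y,y')\,dy\,d\tau\,dy' .
\]
For $\tau\ge\frac{s+t}2$ we bound the second kernel by $C(t-s)^{-n/2}$, and use (\ref{gauss2}) and (\ref{kato}) with $\lambda=-1$ at the point $(x,t)$. For $\tau\le\frac{s+t}2$ we bound the first kernel in the same way, and use (\ref{kato}) with $\lambda=1$ at the point $(y',s)$. This gives
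\[
 H(x,t)\le C(t-s)^{-n/2}\io\varphi ,
\]
so that $H(x,t)/h(x,t)\le Ce^{4A/\theta}$. The claim now follows from (\ref{jensen}) and (\ref{hlow}).
\qed

Combining this with (\ref{sub}), we can control the increment of $V$ in a ball by its value at the center. No restriction is placed on the length of the time interval.

\begin{lem}\label{lem_spread}
For each $\eta>0$ there is $\eta'>0$ with the following property. Let $x_0\in\bO$, $R>0$ and $0\le t_0\le t_1<T$, and suppose that
\begin{equation}\label{hypZ}
 Z(\cdot,t_0)\le R^{-2}\qquad\mbox{in }\Omega_R(x_0)
\end{equation}
and that $V(x_0,t_1)-V(x_0,t_0)\le\eta'$. Then
\begin{equation}\label{hypV}
 V(\cdot,t_1)-V(\cdot,t_0)\le\eta\qquad\mbox{in }\Omega_{R/2}(x_0).
\end{equation}
\end{lem}
\proof
Let $W:=V-V(\cdot,t_0)$, and assume without loss of generality that $t_1>t_0$. For $\theta\in(0,1)$ put $\tau:=\min\{\theta R^2,t_1-t_0\}$ and $t_*:=t_1-\tau$. For $x\in\Omega_{R/2}(x_0)$, (\ref{sub}) gives $W(x,t_1)\le J_1+J_2$, where
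\[
 J_1:=\io G(\dmax\tau,x,y)W(y,t_*)\,dy,\qquad
 J_2:=\dmax\int_0^\tau\io G(\dmax\sigma,x,y)Z(y,t_0)\,dy\,d\sigma .
\]
If $y\notin\Omega_R(x_0)$ and $\sigma\le\tau$, then $|x-y|^2/\sigma\ge\frac1{4\theta}$, and so by (\ref{gauss2}),
\begin{equation}\label{far}
 G(\dmax\sigma,x,y)\le Ce^{-a/(8\theta)}\,\Gamma_{a/2}(x-y,\sigma).
\end{equation}
We use (\ref{hypZ}) inside $\Omega_R(x_0)$, and (\ref{far}) together with (\ref{kato}) for $\lambda=0$ outside. This yields
\[
 J_2\le\dmax\theta+Ce^{-a/(8\theta)} .
\]

If $t_*=t_0$, then $J_1=0$. Otherwise $\tau=\theta R^2$, and integrating (\ref{harnack}) over $s\in(t_0,t_*)$ gives
\[
 R^{-n}\int_{\Omega_R(x_0)}W(y,t_*)\,dy\le C(\theta)\int_{t_0+\tau}^{t_1}V_t(x_0,s)\,ds\le C(\theta)\eta' .
\]
By (\ref{gauss2}), (\ref{far}) and (\ref{V}), we thus have in both cases
\[
 J_1\le C\theta^{-n/2}C(\theta)\,\eta'+C\Lambda e^{-a/(8\theta)} .
\]
We first choose $\theta$ so small that the terms without $\eta'$ add up to at most $\eta/2$, and then choose $\eta'$ small.
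\qed

\subsection{A local bound of $Z$ in $L^\infty$}
We next show that a small increment of $V$ excludes large values of $Z$. The proof selects a point of weighted maximum, much as in the doubling method of \cite{PQS}. Its treatment of the mobile species is a local form of the interpolation argument in \cite{Kanel,Souplet,FMT1}.

\begin{lem}\label{lem_eps}
Let $\mu:=\frac1{8\sqrt{m+1}}$. There is $\eta\in(0,1)$ such that whenever $x_0\in\bO$, $R>0$ and $0\le t_0\le t_1<T$ satisfy (\ref{hypZ}) and (\ref{hypV}), we have
\begin{equation}\label{eps}
 Z\le(\mu R)^{-2}\qquad\mbox{in }\Omega_{\mu R}(x_0)\times[t_0,t_1].
\end{equation}
\end{lem}
\proof
All constants $C$ in this proof are independent of $\eta$. Put $\delta(x):=\frac R2-|x-x_0|$, and let $(\bar x,\bar t)$ maximize $\delta^2Z$ over $\Omega_{R/2}(x_0)\times[t_0,t_1]$. The maximum is positive because $Z>0$. We write
\[
 M:=Z(\bar x,\bar t),\qquad \rho:=\tfrac12\delta(\bar x)\in(0,\tfrac R4].
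\]
Then $\Omega_\rho(\bar x)\subset\Omega_{R/2}(x_0)$ and $\delta\ge\rho$ in $\Omega_\rho(\bar x)$, whence
\begin{equation}\label{4M}
 Z\le4M\qquad\mbox{in }\Omega_\rho(\bar x)\times[t_0,t_1].
\end{equation}
It suffices to show that $M\rho^2<m+1$. Indeed, we then have $\delta^2Z\le4(m+1)$, and this implies (\ref{eps}) because $\delta\ge R/4$ in $\Omega_{\mu R}(x_0)$. Suppose therefore that
\begin{equation}\label{contra}
 M\rho^2\ge m+1 .
\end{equation}

For the immobile species, we integrate the second inequality in (\ref{q}) at the point $\bar x$. By (\ref{hypZ}), (\ref{hypV}) and (\ref{4M}),
\begin{equation}\label{imm}
 q(\bar x,\bar t)\le R^{-2}+\frac{4\eta}{\dmin}M .
\end{equation}

For the mobile species we claim that
\begin{equation}\label{mob}
 v_i(\bar x,\bar t)\le R^{-2}+C\sqrt\eta\,M\qquad\mbox{for all }i\in I .
\end{equation}
This is clear if $\bar t=t_0$. Otherwise, let $\sigma_0:=\sqrt\eta/M$ and $0<\sigma\le\min\{\sigma_0,\bar t-t_0\}$. By (\ref{contra}),
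\begin{equation}\label{sig}
 \sigma/\rho^2\le M\sigma\le\sqrt\eta .
\end{equation}
Take a continuous $\zeta:\bO\to[0,1]$ with $\zeta=1$ in $\Omega_{\rho/4}(\bar x)$ and $\zeta=0$ outside $\Omega_{\rho/2}(\bar x)$. With $s:=\bar t-\sigma$, define
\[
 \overline v(\cdot,t):=e^{d_i(t-s)\Delta}\Big[\zeta v_i(\cdot,s)+8M(1-\zeta)\Big]+16M^2(t-s),\qquad t\in[s,\bar t].
\]
We compare $v_i$ with $\overline v$ in $\Omega_\rho(\bar x)\times[s,\bar t]$. By (\ref{g}) and (\ref{4M}), in this set
\[
 \partial_t\overline v-d_i\Delta\overline v=16M^2\ge g_i
 \qquad\mbox{and}\qquad \overline v(\cdot,s)\ge v_i(\cdot,s).
\]
Both functions satisfy the Neumann condition on $\pO$. At points with $|x-\bar x|=\rho$, (\ref{tail}) and (\ref{sig}) give
\[
 \overline v\ge8M(1-C\sqrt\eta)\ge4M\ge v_i ,
\]
provided that $\eta$ is small. The maximum principle and Hopf's lemma therefore yield $v_i(\bar x,\bar t)\le\overline v(\bar x,\bar t)$. Using (\ref{tail}) and (\ref{sig}) once more, we arrive at
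\begin{equation}\label{duh}
 v_i(\bar x,\bar t)\le\int_{\Omega_\rho(\bar x)}G(d_i\sigma,\bar x,y)\,v_i(y,\bar t-\sigma)\,dy+C\sqrt\eta\,M .
\end{equation}

If $\bar t-t_0\le\sigma_0$, we take $\sigma=\bar t-t_0$, and (\ref{mob}) follows from (\ref{hypZ}). If $\bar t-t_0>\sigma_0$, we average (\ref{duh}) over $\sigma\in(\sigma_0/2,\sigma_0)$. For these $\sigma$ we have $G(d_i\sigma,\bar x,y)\le C\Gamma_a(\bar x-y,\sigma_0)$, and (\ref{hypV}) shows that
\[
 \int_{\sigma_0/2}^{\sigma_0}v_i(y,\bar t-\sigma)\,d\sigma\le\frac{\eta}{\dmin}\qquad\mbox{for all }y\in\Omega_\rho(\bar x).
\]
The average of the integral in (\ref{duh}) is thus at most $C\eta/\sigma_0=C\sqrt\eta\,M$. This proves (\ref{mob}).

Finally, (\ref{contra}) and $\rho\le R/4$ imply that $(m+1)R^{-2}\le M/16$. Adding (\ref{imm}) and (\ref{mob}), we obtain
\[
 M=Z(\bar x,\bar t)\le\frac M{16}+C\sqrt\eta\,M ,
\]
which is impossible if $\eta$ is sufficiently small.
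\qed

\section{Global existence. Proofs of Theorem \ref{theo1} and Corollary \ref{cor1}}
We now iterate Lemmata \ref{lem_spread} and \ref{lem_eps} at a fixed point $x_0$. The partition of the time interval depends on $x_0$, but the number of its subintervals does not.

\begin{lem}\label{lem_bound}
There is $C>0$ such that $Z\le C$ in $\bO\times[0,T)$.
\end{lem}
\proof
Take $\eta$ and $\mu$ from Lemma \ref{lem_eps}, let $\eta'$ correspond to $\eta$ as in Lemma \ref{lem_spread}, and put $N:=\lceil\Lambda/\eta'\rceil$. Fix $x_0\in\bO$ and $t\in[0,T)$. The function $V(x_0,\cdot)$ is continuous and nondecreasing, with values in $[0,\Lambda]$. Hence there are times $0=t_0\le t_1\le\dots\le t_N=t$ such that
\[
 V(x_0,t_{j+1})-V(x_0,t_j)\le\eta'\qquad\mbox{for }j=0,\dots,N-1 .
\]
Let $R_j:=\mu^jZ_*^{-1/2}$. We claim that
\begin{equation}\label{ind}
 Z(\cdot,t_j)\le R_j^{-2}\quad\mbox{in }\Omega_{R_j}(x_0)\qquad\mbox{for }j=0,\dots,N .
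\end{equation}
For $j=0$ this holds by the definition of $Z_*$. If it holds for some $j<N$, then Lemma \ref{lem_spread} gives (\ref{hypV}) for the interval $[t_j,t_{j+1}]$ and the radius $R_j$. Lemma \ref{lem_eps} then gives (\ref{ind}) for $j+1$. Taking $j=N$, we conclude that $Z(x_0,t)\le\mu^{-2N}Z_*$.
\qed

{\sc Proof} of Theorem \ref{theo1}. \quad
If all $d_i$ vanish, then $1+|u|\le(1+|u_0|)e^{Kt}$ by (\ref{f1}). Otherwise, Lemma \ref{lem_bound} and (\ref{ZV}) bound $u$ on $\bO\times[0,T)$ for every finite $T\le\tm$, with a constant of the stated form. In either case, Lemma \ref{lem_loc} shows that $\tm=\infty$.
\qed

{\sc Proof} of Corollary \ref{cor1}. \quad
Let $d^k\to d$ in $[0,\infty)^m$, and write $u^k:=u^{d^k}$ and $u:=u^d$. By Theorem \ref{theo1}, the set $\{f_i(u(\cdot,s)):\ s\in[0,T]\}$ is compact in $C^0(\bO)$. The map $(\tau,\varphi)\mapsto e^{\tau\Delta}\varphi$ is uniformly continuous on compact subsets of $[0,\infty)\times C^0(\bO)$. Hence the functions
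\[
 \big(e^{td_i^k\Delta}-e^{td_i\Delta}\big)u_{i0}+\int_0^t\big(e^{(t-s)d_i^k\Delta}-e^{(t-s)d_i\Delta}\big)f_i(u(\cdot,s))\,ds
\]
tend to zero uniformly in $\bO\times[0,T]$.

Let $y_k(t):=\max_i\|u_i^k(\cdot,t)-u_i(\cdot,t)\|_{L^\infty(\Omega)}$. By (\ref{mild}) there are numbers $\epsilon_k\to0$ and a constant $L$, independent of $k$, such that
\[
 y_k(t)\le\epsilon_k+L\int_0^ty_k(s)\,ds
\]
as long as $t\le T$ and $y_k\le1$ on $[0,t]$. Gronwall's lemma gives $y_k\le\epsilon_ke^{LT}$ on all of $[0,T]$ for large $k$. This proves the continuity, and the uniform bound follows because $[0,d_*]^m$ is compact.
\qed

\section{Blow-up. Proof of Theorem \ref{theo2}}
In both examples $f$ is locally Lipschitz and quasi-positive, so that Lemma \ref{lem_loc} applies. We now let $V:=\int_0^tu_1(\cdot,s)\,ds$. Since $f_1+f_2=0$, the argument that led to (\ref{int}) gives
\begin{equation}\label{ex}
 \Delta V=u_1+u_2-u_{10}-u_{20}\quad\mbox{in }\Omega,\qquad\partial_\nu V=0\quad\mbox{on }\pO .
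\end{equation}
In particular, $\io(u_1+u_2)$ is constant in time.

\medskip
{\sc Proof} of Theorem \ref{theo2}. \quad
(i) The conserved mass lies in $[1,2]$, so (\ref{ex}) implies $|V_x|\le2$. By the maximum principle $u_1\le1$, and hence the equation for $u_2$ integrates to
\[
 u_2^{-\eps}(x,t)=1+6x^{\eps/2}-\eps V(x,t)\qquad\mbox{for }x\in[0,1],\ t<\tm .
\]
Taking $x=0$ shows that $\eps V(0,t)<1$. Therefore $\eps V(x,t)\le1+2x\le1+2x^{\eps/2}$, and it follows that
\[
 u_2\le4^{-1/\eps}x^{-1/2}\le\tfrac14x^{-1/2}.
\]
Thus $\int_0^1u_2\le\frac12$, and so $\int_0^1u_1\ge\frac12$. Consequently $\frac t2\le\int_0^1V(\cdot,t)\le\frac3\eps$ for all $t<\tm$, which shows that $\tm\le6/\eps$.

(ii) The solution is global by Theorem \ref{theo1}, and
\[
 u_2(x,t)=\exp\big(V(x,t)-t|x-x_0|^2\big).
\]
Suppose that $u$ is bounded in $\Omega\times(0,\infty)$. Then $V(x_0,t)=\ln u_2(x_0,t)$ is bounded above. By (\ref{ex}) and elliptic regularity, the oscillation of $V(\cdot,t)$ over $\Omega$ is bounded as well. Hence $V$ is bounded in $\Omega\times(0,\infty)$, and dominated convergence gives $\io u_2\to0$ as $t\to\infty$. But then $\io u_1\to2|\Omega|$, so that $\io V\to\infty$. This is a contradiction.
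\qed

\end{document}
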